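\documentclass[12pt, a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}

\def\Aut{\hbox{\rm Aut}}
\def\Cay{\hbox{\rm Cay}}
\def\Ga{\Gamma}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}

\begin{document}

\title{Nowhere-zero 3-flows in Cayley graphs on metanilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Tutte's $3$-flow conjecture for simple Cayley graphs on all groups of Fitting length at most two, and in particular on all metabelian groups. We also prove it for every simple graph with a vertex-transitive group of automorphisms that is nilpotent modulo a normal $2$-subgroup.
\end{abstract}

\section{Introduction}
\label{sec:int}

Graphs and groups are finite throughout. A graph may have parallel edges unless it is called simple. A \emph{nowhere-zero $3$-flow} of a graph consists of an orientation and an assignment of values from $\{\pm1,\pm2\}$ to the edges such that the total value entering each vertex equals the total value leaving it.

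Tutte's $3$-flow conjecture (see \cite[Conjecture 1.1.8]{Z1997}) says that such a flow exists in every $4$-edge-connected graph. Thomassen \cite{Th2012} showed that edge-connectivity $8$ is sufficient, and Lov\'asz, Thomassen, Wu and Zhang \cite{LTWZ2013} lowered this to $6$.

The edge-connectivity of a connected vertex-transitive simple graph equals its valency \cite{M1971}. For these graphs the conjecture therefore predicts a nowhere-zero $3$-flow whenever the valency is at least four, and only valency five is in question. For Cayley graphs the prediction has been verified on abelian groups \cite{PSS2005}, on nilpotent groups and, more generally, groups whose Sylow $2$-subgroup is a direct factor \cite{NS2009}, and on generalized dihedral, generalized quaternion and generalized dicyclic groups \cite{AI2019,LL2015}. Zhang and Zhou \cite{ZZa} treated supersolvable groups with a noncyclic Sylow $2$-subgroup and groups whose derived subgroup has square-free order. Other results restrict the order of the group. The most recent are due to Ahanjideh and Kov\'acs \cite{AK1,AK2} and concern solvable groups of order $2n$ and certain groups of order $p^2n$, with $n$ square-free. Beyond Cayley graphs, the conjecture is known for graphs with a solvable arc-transitive group \cite{LZ2016}, with a nilpotent vertex-transitive group \cite{ZZb}, or with a vertex-transitive group that is the direct product of a $2$-group and a group of odd order \cite{ZT2022}.

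A group is \emph{metanilpotent}, or has \emph{Fitting length at most two}, if it has a nilpotent normal subgroup with nilpotent quotient. Our main results are the following.

\begin{theorem}
\label{main1}
Every simple Cayley graph of valency at least four on a metanilpotent group admits a nowhere-zero $3$-flow.
\end{theorem}

\begin{theorem}
\label{main2}
Let $G$ be a simple graph of valency at least four and $\Ga$ a vertex-transitive subgroup of $\Aut(G)$. Suppose that $\Ga$ has a normal subgroup $P\times R$, where $P$ is a Sylow $2$-subgroup of $\Ga$, such that $\Ga/(P\times R)$ is nilpotent. Then $G$ admits a nowhere-zero $3$-flow.
\end{theorem}

\begin{coro}
Tutte's $3$-flow conjecture holds for simple Cayley graphs on groups with nilpotent derived subgroup, among them all metabelian and all supersolvable groups, and on groups of order $p^aq^b$ with a nontrivial normal Sylow subgroup.
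\end{coro}

With $R=1$, Theorem \ref{main2} covers every group that is nilpotent modulo a normal $2$-subgroup. For simple graphs it contains the results quoted above from \cite{NS2009,ZT2022,ZZb}. Simplicity is needed in both theorems, since there is a $5$-valent Cayley multigraph on $A_4$ with no nowhere-zero $3$-flow \cite{AK1}. We do not settle the conjecture for Cayley graphs on all solvable groups, nor for all graphs with a metanilpotent vertex-transitive group.

As in \cite{NS2009,ZZa,ZZb}, we pass to quotients until an orbit of a minimal normal subgroup $N$ contains an edge. In those papers $N$ has prime order, and the flow is assembled from closed ladders. Here $N$ may have any rank, as it does in the affine groups $\mathrm{AGL}(1,2^r)$, and the graph need not contain a $4$-cycle. The main new step is to build flows from the characters of an elementary abelian $2$-group $N$, using different characters along different paths and cycles of the quotient. The outcome, Lemma \ref{even}, makes no assumption on the centralizer of $N$.

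Section \ref{sec:prep} collects the standard tools. Section \ref{sec:cover} gives the two constructions with characters. Section \ref{sec:tech} deals with minimal normal subgroups of even and of odd order, and the induction is carried out in Section \ref{sec:pf}.

\section{Preparations}
\label{sec:prep}

We follow \cite{BM2008} for graphs and \cite{R1995} for groups. In the Cayley graph $\Cay(\Ga,S)$ the \emph{$s$-edges} join $g$ to $gs$, and $\Ga$ acts by left multiplication. Subgroups and quotients of metanilpotent groups are metanilpotent. An abelian minimal normal subgroup $N$ of a group $\Ga$ is an elementary abelian $p$-group. The group $\Ga/C_\Ga(N)$ acts faithfully and irreducibly on $N$, so it has no nontrivial normal $p$-subgroup. If $\Ga$ is metanilpotent, then $\Ga/C_\Ga(N)$ is nilpotent, because the Fitting subgroup centralizes $N$.

We write $N$ additively and denote conjugation by $(\gamma,n)\mapsto\gamma\cdot n$. When $N$ acts on a graph, $v+n$ is the image of the vertex $v$ under $n$.

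A \emph{covering} is a surjective graph homomorphism that is bijective on the edges at each vertex. If $N\le\Aut(G)$ is semiregular and its orbits are independent sets, then $G$ covers the loopless graph $G_N$ whose vertices and edges are the $N$-orbits of vertices and edges of $G$.

By a theorem of Tutte, a graph admits a nowhere-zero $3$-flow if and only if it admits a nowhere-zero $\Z_3$-flow. From now on all edge values lie in $\Z_3=\{0,1,-1\}$. The \emph{boundary} at $v$ of an assignment of values to directed edges is the sum of the values leaving $v$ minus the sum of those entering $v$. A \emph{flow} is an assignment with zero boundary.

\begin{lem}
\label{basic}
\begin{enumerate}
\item[\rm(a)] A graph admits a nowhere-zero flow if all its valencies are even, or if it is a subdivision of a regular bipartite graph of valency at least two, or if it is $5$-valent and has a spanning cubic bipartite subgraph.
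\item[\rm(b)] A graph admits a nowhere-zero flow if it covers a graph that does, or if the graph obtained by contracting a pair of parallel edges does.
\item[\rm(c)] A function on the vertices of a cycle whose nonzero values alternate in sign around the cycle is the boundary of a nowhere-zero assignment.
\item[\rm(d)] A function on $V(K_4)$ that has sum zero and is not identically zero is the boundary of a nowhere-zero assignment.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (a) and (b) are standard; see \cite{NS2009,Z1997}. In (c) the partial sums of the function take at most two values, so we can add a constant to avoid zero and use the results as edge values. In (d) the function is $(1,-1,0,0)$, $(1,1,-1,-1)$ or $(1,1,1,0)$, up to sign and symmetry. It is the boundary of a nowhere-zero assignment on an edge, a perfect matching or a star, respectively, and in each case the remaining edges admit a nowhere-zero flow.
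\end{proof}

A \emph{closed ladder} is a circular ladder or a M\"obius ladder with at least two rungs. Its other edges are the \emph{rails}. The only simple closed ladder with two rungs is $K_4$. Part (a) below is essentially \cite[Proposition 3.1]{NS2009}. Part (b) is \cite[Lemma 2.3]{ZZb}, and (c) is a special case of \cite[Theorem 3.3]{ZZa}.

\begin{lem}
\label{ladder}
\begin{enumerate}
\item[\rm(a)] If an automorphism $z$ of order two of a simple cubic graph maps every vertex to a neighbor, then each component is a closed ladder whose rungs are the edges $\{v,z(v)\}$.
\item[\rm(b)] Suppose that $G$ is the edge-disjoint union of a perfect matching $M$ and $2$-factors $F_1,F_2$, and that each component of each $F_i\cup M$ is a closed ladder with its rungs in $M$. Then $G$ admits a nowhere-zero flow.
\item[\rm(c)] Suppose that $G=G_1\cup G_2$, where $G_1$ admits a nowhere-zero flow and each component of $G_2$ is a closed ladder having at least one rung and no rail in $G_1$. Then $G$ admits a nowhere-zero flow.
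\end{enumerate}
\end{lem}

\begin{lem}
\label{squares}
Suppose that $G$ is the edge-disjoint union of a perfect matching $M$ and a family of $4$-cycles. Suppose that a pair of opposite vertices can be chosen in each of these cycles so that the chosen pairs partition $V(G)$. Then $G$ admits a nowhere-zero flow.
\end{lem}

\begin{proof}
The union of two perfect matchings is bipartite. So we can give the vertices signs that differ on each edge of $M$ and on each chosen pair. Send one unit from the positive to the negative vertex along each edge of $M$, and along both halves of each $4$-cycle between its chosen vertices. The boundary at every vertex is $\pm3=0$.
\end{proof}

\section{Regular covers and characters}
\label{sec:cover}

In this section $G$ is a simple $5$-valent graph, and $N\le\Aut(G)$ is a semiregular elementary abelian $2$-group such that every vertex $v$ has exactly one neighbor $v+z_v$ in its own $N$-orbit. The edges $\{v,v+z_v\}$ form a perfect matching $M$, and we put $H=G-M$. The element $z_v$ depends only on the orbit of $v$.

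A \emph{base} is a loopless graph $B$ with a covering $H_N\to B$ such that $z_v$ depends only on the image $x$ of $v$ in $B$. We then write $z_x$ for $z_v$. A \emph{character} is a homomorphism $\lambda:N\to\{1,-1\}$, and it \emph{serves} $x$ if $\lambda(z_x)=-1$. A path of $B$ is \emph{good} if a single character serves all its vertices. This is the case if the elements $z_x$ on the path are linearly independent. A path with two vertices is always good, and a path with three vertices is good unless its three elements $z_x$ have sum zero.

\subsection{Paths}

A \emph{path factor} is a spanning subgraph whose components are paths with at least two vertices. It is \emph{removable} if the graph obtained by deleting its edges admits a nowhere-zero flow. Under a covering, the preimage of a removable path factor is a removable path factor, and each of its paths is mapped isomorphically.

\begin{lem}
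\label{paths}
If a base has a removable path factor whose paths are all good, then $G$ admits a nowhere-zero flow.
\end{lem}

\begin{proof}
We may assume that the base is $H_N$. The edges of $H$ that do not lie above the factor carry a nowhere-zero flow by Lemma \ref{basic}(b). Lift each path of the factor to a path $v_0v_1\cdots v_k$ of $H$, take a character $\lambda$ serving its vertices, and give $v_i+n$ the sign $(-1)^i\lambda(n)$. Every edge above the path, and every edge of $M$ at these vertices, joins opposite signs. Direct these edges from positive to negative, except that the edges of $M$ in the orbits of $v_0$ and $v_k$ are directed from negative to positive. With all values equal to $1$, the boundary at each vertex is $0$ or $\pm3=0$.
\end{proof}

\subsection{Cycles}

Suppose that the edge set of a base is partitioned into cycles and that a character is attached to each cycle. Every vertex lies on two of the cycles. We say that a cycle serves one of its vertices if its character does. The \emph{link graph} has the cycles as its vertices. For each vertex of the base that is served by both of its cycles, the link graph has an edge joining these two cycles.

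\begin{lem}
\label{cycles}
Suppose that every vertex of the base is served by at least one of its cycles, and that every component of the link graph has an edge which is not a bridge and joins two cycles with the same character. Then $G$ admits a nowhere-zero flow.
\end{lem}

\begin{proof}
Split each vertex of the base that is served only once into two vertices of valency two, one on each cycle. Call the result $B'$. Splitting $H_N$ in the same way gives a graph $H'$ that covers $B'$. The components of $B'$ correspond to those of the link graph. Hence each of them contains a $4$-valent vertex $w_0$ whose two cycles have the same character and whose deletion leaves the component connected. Any two edges at $w_0$ lie on a common cycle of $B'$. In each component of $H'$ choose a \emph{root} above such a vertex. The preimage of a cycle is a disjoint union of cycles, so any two edges at a root lie on a common cycle of $H'$.

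Each edge $e$ of $H'$ inherits a character $\lambda_e$. Fix a directed edge $\tilde e$ of $H$ above $e$, and give $\tilde e+n$ the value $\varepsilon_e\lambda_e(n)$, with signs $\varepsilon_e$ to be chosen. Consider an orbit $v+N$. Its four incident edges in $H_N$ form two \emph{pairs}, one from each cycle of the base. Each edge of a pair with character $\lambda$ contributes $\pm\lambda(n)$ to the boundary at $v+n$, with a sign independent of $n$. Call the pair \emph{active} if its two signs agree. An active pair contributes $\pm\lambda(n)$, and an inactive pair contributes $0$.

Call a $4$-valent vertex of $H'$ \emph{correct} if it has an odd number of active pairs. Call a $2$-valent vertex correct if its pair is active precisely when the character of the pair serves it. Changing $\varepsilon_e$ switches both ends of $e$ between correct and incorrect. By changing signs along paths to the roots, we can make all vertices other than the roots correct.

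At an incorrect root the four signs have product $1$. If they are not all equal, change $\varepsilon_e$ along a cycle through the two edges with sign $-1$. The other vertices stay correct, and the root now contributes $\pm4\lambda(n)=\pm\lambda(n)$.

Thus on every orbit $v+N$ the boundary has the form $\pm\lambda(n)$ for a character with $\lambda(z_v)=-1$. It has opposite nonzero values at the two ends of each edge of $M$, and so it is cancelled by a nowhere-zero assignment on $M$.
\end{proof}

\section{Technical lemmas}
\label{sec:tech}

\subsection{Abelian bases}

Let $A$ be a group of odd order generated by nonidentity elements $\alpha$ and $\beta$. Let $B(A;\alpha,\beta)$ be the $4$-valent graph on $A$ with an \emph{$\alpha$-edge} $\{x,x\alpha\}$ and a \emph{$\beta$-edge} $\{x,x\beta\}$ for each $x\in A$. Inverting $\alpha$ or $\beta$ does not change this graph. A quotient map of $A$ that kills neither generator induces a covering which preserves the two types of edges. In the next lemma $A$ is written additively.

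\begin{lem}
\label{factor}
Let $A$ be abelian and put $m=|A:\langle\beta\rangle|$. In each of the following cases, $B(A;\alpha,\beta)$ has a removable path factor consisting of $\alpha$-edges whose paths have at most $k$ vertices:
\begin{enumerate}
\item[\rm(a)] $m\ne3$ and $k=5$;
\item[\rm(b)] $m=3$, $3\alpha\ne0$ and $k=6$;
\item[\rm(c)] $k=3$ and $(A;\alpha,\beta)$ is one of
\[
(\Z_q;1,1),\quad(\Z_7;3,1),\quad(\Z_{15};3,1),\quad(\Z_5\times\Z_7;(1,0),(0,1)).
\]
\end{enumerate}
\end{lem}

\begin{proof}
We choose a matching $D$ of $\alpha$-edges whose union with all the $\beta$-edges admits a nowhere-zero flow. A \emph{run} is a sequence $x,x+\alpha,x+2\alpha,\ldots$ of vertices not covered by $D$. If every run has at most $k-2$ terms, then the $\alpha$-edges outside $D$ form the required factor.

\smallskip
\textsf{Case 1.} $m=1$.
\smallskip

We may take $A=\Z_n$, $\beta=1$ and $\alpha=t$, where $1\le t<n/2$. For odd $\ell\le t$, a \emph{block} of size $\ell$ consists of the edges $\{x+i,x+i+t\}$ with $0\le i<\ell$. It occupies an interval of $t+\ell$ vertices. Let $D$ be a nonempty union of blocks on disjoint intervals. Each edge of a block has an even number $\ell-1$ of covered vertices between its ends. So $D$ and the $\beta$-edges form a subdivision of a cubic bipartite graph.

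Suppose that $t$ is odd. Place as many consecutive blocks of size $t$ as possible. The uncovered vertices form an interval of length less than $2t$, so runs have at most two terms. They have at most one term if this length is at most $t$. This also proves the first three cases of (c).

Suppose that $t$ is even. Place the largest possible number $j$ of consecutive blocks of size $t-1$. The uncovered vertices are the midpoints of the blocks and a remaining interval $I$, with $|I|\le2t-2$. If $x$ is the midpoint of a block, then $x-t$ and $x+t$ are the vertices just before and just after that block.

If $|I|\le t$, a run alternates between midpoints and vertices of $I$. A midpoint can be an interior term only if $j=1$, and a vertex of $I$ only if $|I|=1$. A run with four terms would therefore give $n=2t$, whereas $n$ is odd. If $|I|>t$, add a block of size one at the start of $I$. Then $x+t$ is covered for every midpoint $x$, so a run consists of at most two vertices of $I$ followed by at most one midpoint.

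\smallskip
\textsf{Case 2.} $m\ge3$.
\smallskip

The cosets $A_i=i\alpha+\langle\beta\rangle$ are the vertex sets of odd cycles of $\beta$-edges. For $i=0,2,\ldots,m-3$, put into $D$ all but one of the $\alpha$-edges from $A_i$ to $A_{i+1}$. Together with the $\beta$-edges, these form subdivisions of circular ladders with an even number of rungs, and one cycle on $A_{m-1}$. So there is a nowhere-zero flow.

If $m\ge5$, choose the omitted edges one after another so that no two cyclically consecutive ones lie on the same run. Each choice has to avoid at most two of at least three edges. A run then contains at most one omitted edge and at most one vertex of $A_{m-1}$, so it has at most three terms. If $m=3$ and the omitted edge is $\{x,x+\alpha\}$, then $x-2\alpha$ and $x+3\alpha$ are covered because $3\alpha\ne0$. So runs have at most four terms.

\smallskip
It remains to treat $\Z_5\times\Z_7$. Lift the solution for $(\Z_5;1,1)$ to $\Z_5\times\Z_5$ along $(i,j)\mapsto i+j$, and direct the edges so that the flow has all values $1$. Each covered vertex is a source or a sink. Replace the row $\Z_5\times\{0\}$, with its edges of $D$, by three consecutive copies. Interchange sources and sinks in the middle copy, and let the flow pass straight through the uncovered vertices. This gives a solution for $\Z_5\times\Z_7$ with runs of the same length.
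\end{proof}

\begin{lem}
\label{field}
In the setting of Section \ref{sec:cover}, let $N$ be the additive group of a field. Suppose that $B(A;\alpha,\beta)$ is a base, where $A$ is a multiplicative subgroup of the field with $|A|>3$, and that $z_x=x$ for all $x\in A$. Then $G$ admits a nowhere-zero flow.
\end{lem}

\begin{proof}
Write $\deg$ for the degree over $\F_2$. A path of $\alpha$-edges with at most $\deg\alpha$ vertices is good, since its vertices are linearly independent. If $\deg\alpha\ge5$, apply Lemmas \ref{factor} and \ref{paths}. Note here that if $m=3$, then $3$ divides the order of $\alpha$, so $\deg\alpha$ is even and at least $6$.

By symmetry we may assume that both generators have degree at most four. Their orders are then among $3,5,7,15$, and the corresponding degrees are $2,4,3,4$. The following table lists cases in which, after interchanging or inverting the generators, we have $\deg\alpha\ge3$ and a quotient from Lemma \ref{factor}(c). Lemma \ref{paths} applies to all of them.
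\[
\begin{array}{l|l}
\text{orders of $\alpha,\beta$}&\text{quotient}\\ \hline
(15,3),\ (15,15)&(\Z_3;1,1)\\
(5,15)&(\Z_{15};3,1)\text{ or }(\Z_5;1,1)\\
(7,7)&(\Z_7;3,1)\text{ or }(\Z_7;1,1)\\
(5,7),\ (15,7)&(\Z_5\times\Z_7;(1,0),(0,1))\\
(5,5)\text{ with }\alpha=\beta^{\pm1}&(\Z_5;1,1)
\end{array}
\]
Two cases are left, and for these we use Lemma \ref{cycles}.

\smallskip
\textsf{Case 1.} The base is $K_5$.
\smallskip

Name the vertices $w,x_1,x_2,x_3,x_4$. Any four of them are linearly independent. Attach to both triangles $wx_1x_2$ and $wx_3x_4$ a character serving $w,x_2,x_3,x_4$. Attach to the cycle $x_1x_3x_2x_4$ a character serving its four vertices. The vertices $w,x_2,x_3$ give a triangle in the link graph, so Lemma \ref{cycles} applies.

\smallskip
\textsf{Case 2.} $\alpha$ has order $q\in\{5,7\}$ and $\beta$ has order $3$.
\smallskip

Denote $\alpha^i\beta^j$ by $(i,j)$, the vertex in column $i$ and row $j$. Column $i$ consists of the nonzero elements of $\alpha^i\F_4$. A character that is nontrivial on this subgroup serves exactly two vertices of the column. Since $\alpha\notin\F_4$, the served pairs in two adjacent columns can be prescribed independently. Partition the edges into the following cycles:
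\begin{itemize}
\item row $0$, and column $0$;
\item $X_i=(i,1)(i,0)(i,2)(i+1,2)(i+1,0)(i+1,1)$ for $i=1,3,\ldots,q-2$;
\item $Y_i=(i,1)(i,2)(i+1,2)(i+1,1)$ for $i=2,4,\ldots,q-3$;
\item $Y=(-1,1)(0,1)(1,1)(1,2)(0,2)(-1,2)$.
\end{itemize}

Let $Y_i$ serve all its vertices. Give $Y$ a character $\lambda$ that serves rows $1,2$ in columns $0,1$ and is nontrivial on $\alpha^{-1}\F_4$. For $q=7$ this is possible because $\alpha$ has degree three over $\F_4$. For $q=5$ the last condition is automatic. Indeed, $\omega=\alpha+\alpha^{-1}$ lies in $\F_4\setminus\F_2$, and for $x\in\F_4$ we have
\[
\lambda(\alpha^{-1}x)=\lambda(\alpha x)\lambda(\omega x)=\lambda((1+\omega)x).
\]
Thus $Y$ serves at least one of $(-1,1)$ and $(-1,2)$.

Let $X_i$ serve rows $0,1$ in both its columns, with one exception: in column $-1$ let $X_{q-2}$ serve rows $0,2$ if $Y$ does not serve $(-1,2)$. Let column $0$ serve $(0,0)$ and $(0,1)$, and give row $0$ the character of $X_1$.

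Every vertex is now served. The link graph contains a path through column $0$, $Y$, $X_1$, $Y_2,\ldots,X_{q-2}$, given by the vertices $(0,1),\ldots,(q-2,1)$. It also has two edges between row $0$ and $X_1$, given by $(1,0)$ and $(2,0)$. So Lemma \ref{cycles} applies.
\end{proof}

\subsection{Minimal normal $2$-subgroups}

\begin{lem}
\label{even}
Let $G$ be a connected simple $5$-valent graph and $\Ga\le\Aut(G)$ a vertex-transitive group. Let $N$ be a minimal normal subgroup of $\Ga$ such that $N$ is a $2$-group and $\Ga/C_\Ga(N)$ is nilpotent. If $N$ is not semiregular, or if an orbit of $N$ contains an edge, then $G$ admits a nowhere-zero flow.
\end{lem}

\begin{proof}
Put $C=C_\Ga(N)$ and $A=\Ga/C$. Since $A$ is nilpotent and has no nontrivial normal $2$-subgroup, its order is odd. Call the orbits of $C$ \emph{layers}, and call an edge \emph{outer} if it joins two different layers. The number of layers is odd, and no element of $\Ga$ interchanges two layers. Hence the outer edges have a $\Ga$-invariant orientation. Let $d\in\{0,1,2\}$ be its common in-valency and out-valency.

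Suppose first that $N$ is not semiregular. As $G$ is connected, there is an edge $uv$ with $N_u\ne N_v$, and this edge is outer. The two stabilizers have the same order. So there are $n\in N_u\setminus N_v$ and $n'\in N_v\setminus N_u$. If $uv$ is directed from $u$ to $v$, then $u$ and $u+n'$ both have out-neighbors $v$ and $v+n$. Therefore $d=2$, and the outer edges split into $4$-cycles, each with two sources and two sinks. Choosing the sources in Lemma \ref{squares} gives a flow.

From now on $N$ is semiregular. The set $Z_v=\{n\in N: v+n\text{ is adjacent to }v\}$ is nonempty and depends only on the layer of $v$.

\smallskip
\textsf{Case 1.} $d=0$.
\smallskip

There is only one layer. Take $z\in Z_v$ and let $M$ consist of the edges $\{v,v+z\}$. The $4$-valent graph $(G-M)_{\langle z\rangle}$ is the union of two edge-disjoint $2$-factors. Apply Lemma \ref{ladder}(a) and (b) to their preimages.

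\smallskip
\textsf{Case 2.} $d=1$.
\smallskip

The layers can be listed cyclically as $V_i$, $i\in\Z_m$, where $m\ge3$ is odd, so that the outer edges form perfect matchings $E_i$ directed from $V_i$ to $V_{i+1}$. Write $Z_i$ for the set $Z_v$ with $v\in V_i$, and choose $z_i\in Z_i$. By Lemma \ref{ladder}(a), each layer $V_i$ induces a union of closed ladders with rungs $\{v,v+z_i\}$. By transitivity all these ladders have the same order.

\smallskip
\textsf{Subcase 2.1.} The ladders have at least three rungs.
\smallskip

The edges of $E_i$ and the rungs in $V_i\cup V_{i+1}$ form disjoint cycles. Since $\langle z_i,z_{i+1}\rangle$ has order at most four, each such cycle contains at most two rungs from each of its two layers. Let $X$ be the graph whose vertices are these cycles, for all $i$, and whose edges are the rungs, each joining the two cycles that contain it. Then $X$ is loopless, its valencies are at most four, and its edge multiplicities are at most two. A connected subgraph of $X$ with $c$ vertices therefore has at most $3(c-1)$ edges. Consequently the rungs of any $j$ ladders contain a forest of $X$ with $j$ edges.

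By Rado's theorem on independent transversals \cite{Rado}, this condition allows us to choose one rung from each ladder so that the chosen rungs form a forest in $X$. We can then orient the cycles so that each chosen rung is traversed in the same direction by both its cycles. Send one unit around each cycle. The resulting flow is nonzero on the outer edges and the chosen rungs, and zero on the rails. Apply Lemma \ref{ladder}(c) to its support.

\smallskip
\textsf{Subcase 2.2.} The ladders are copies of $K_4$.
\smallskip

Call these copies \emph{cliques}. The stabilizer in $N$ of a clique in $V_i$ is $Z_i\cup\{0\}$, so $|Z_i|$ is $1$ or $3$. We claim that there are a character $\lambda$, nontrivial on both $Z_1$ and $Z_{-1}$, and a function $\rho:V_0\to\{1,-1\}$ that takes each value twice on each clique and satisfies $\rho(v+n)=\lambda(n)\rho(v)$.

If $|Z_i|=3$, a quarter of all characters are trivial on $Z_i$. So we can take $\lambda$ nontrivial on $Z_{-1}$, $Z_0$ and $Z_1$, and choose $\rho$ arbitrarily at one vertex of each $N$-orbit. If $|Z_i|=1$, then $z_{\pm1}\ne z_0$. Otherwise all the $z_i$ would be equal by transitivity, and then $N=\langle z_0\rangle$ and $C=\Ga$. So we can take $\lambda$ with $\lambda(z_0)=1$ and $\lambda(z_{\pm1})=-1$. In one clique from each $N$-orbit of cliques, let $\rho$ be $1$ on one rung and $-1$ on the other, and extend by the required rule. This proves the claim.

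The tails of the four edges of $E_0$ entering a clique of $V_1$ form a set invariant under $Z_1$. Hence $\rho$ takes each value twice on them. The edges of $E_0$ whose tails have $\rho=1$ thus form a $2$-regular bipartite graph on the cliques of $V_0\cup V_1$. Choose a perfect matching $D_0$ of this graph. In the same way choose $D_{m-1}$ among the edges of $E_{m-1}$ whose heads have $\rho=-1$. For $i=2,4,\ldots,m-3$, choose any perfect matching $D_i$ of the $4$-regular bipartite graph that $E_i$ forms on the cliques.

For even $i\in\{0,\ldots,m-1\}$, give the value $1$ to $D_i$ and $-1$ to $E_i\setminus D_i$. For odd $i$, give the value $1$ to all of $E_i$. At each clique the incoming values and the outgoing values both have sum $1$ in $\Z_3$, and they differ at some vertex. Lemma \ref{basic}(d) completes the flow.

\smallskip
\textsf{Case 3.} $d=2$.
\smallskip

We are in the setting of Section \ref{sec:cover}, and $H$ consists of the outer edges. An element of odd order that fixes a vertex fixes its neighbors, since it preserves $M$ and the orientation. So vertex stabilizers are $2$-groups and lie in $C$. We may therefore identify the layers with the elements of $A$. There is a nonzero $z\in N$ such that $z_v=x\cdot z$ on layer $x$. There are also nonidentity generators $\alpha,\beta$ of $A$ such that the out-neighbors of a vertex in layer $x$ lie in layers $x\alpha$ and $x\beta$. Thus $B(A;\alpha,\beta)$ is a base. (If $\alpha=\beta$, define the covering by splitting the edges of $H_N$ between consecutive layers into two perfect matchings.)

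\smallskip
\textsf{Subcase 3.1.} $A$ is not cyclic.
\smallskip

Being nilpotent, $A$ has a quotient $\Z_q^2$ for some odd prime $q$. So there is a homomorphism $A\to\Z_q$ sending both $\alpha$ and $\beta$ to $1$, and the base covers the doubled cycle $B(\Z_q;1,1)$. Every path factor of the doubled cycle is removable: direct the remaining edges around the cycle, giving single edges the value $1$ and parallel edges the value $-1$. Take a factor with one path of three vertices and all other paths of two vertices. The types $\sigma,\tau\in\{\alpha,\beta\}$ of the two edges of the longer path are at our disposal. The lifts of this path are good unless
\[
\sigma^{-1}\cdot z+z+\tau\cdot z=0 .
\]
If this held for all four choices, then $\alpha\cdot z=\beta\cdot z=u$ and $\alpha^{-1}\cdot z=\beta^{-1}\cdot z=z+u$ for some $u$. Then $\langle z,u\rangle$ would be invariant under $A$, so $|N|\le4$ and $|A|\le3$, a contradiction. Hence Lemma \ref{paths} applies.

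\smallskip
\textsf{Subcase 3.2.} $A$ is cyclic and $|A|>3$.
\smallskip

Since $A$ is faithful and irreducible on $N$, we can identify $N$ with a field so that $z=1$ and $A$ acts by multiplication. Apply Lemma \ref{field}.

\smallskip
\textsf{Subcase 3.3.} $|A|=3$.
\smallskip

There are three layers $V_0,V_1,V_2$. The edges of $H$ between any two of them form disjoint even cycles, all of the same length by transitivity. If this length is four, apply Lemma \ref{squares}, choosing the vertices in $V_i$ from each cycle between $V_i$ and $V_{i+1}$.

Otherwise $H_N$ has no parallel edges, since a pair of parallel edges would lift to $4$-cycles. Take $H_N$ as the base, partitioned into its cycles between pairs of layers. Attach one character serving $V_0$ and $V_1$ to all cycles that meet $V_1$. Attach a character serving $V_2$ and $V_0$ to the others. Every vertex is served. The cycles meeting $V_1$, with the link edges given by $V_1$, form a subgraph of the link graph with minimum valency at least two. Every other cycle is linked to this subgraph through $V_0$. So each component of the link graph contains a cycle of this subgraph, and Lemma \ref{cycles} applies.
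\end{proof}

\subsection{Minimal normal subgroups of odd order}

In this subsection $G=\Cay(\Ga,S)$ is connected, simple and $5$-valent. Further, $N$ is a minimal normal subgroup of $\Ga$ that is a $p$-group for an odd prime $p$, and $b\in S\cap N$. Put $T=S\setminus\{b,b^{-1}\}$ and $G_T=\Cay(\Ga,T)$. The $b$-edges form cycles of length $p$, which we call \emph{$b$-cycles}. The $b$-cycle through $g$ is traced by repeatedly adding $g\cdot b\in N$.

Let $L$ be a normal subgroup of $\Ga$ that contains $N$ and is disjoint from $T$. Then $G_T$ covers the connected cubic graph $Q=(G_T)_L$. For the next lemma, suppose that $Q$ is a nonbipartite closed ladder whose rungs are the $z$-edges, where $z\in T$ is an involution. Fix a $4$-cycle $xyy'x'$ of $Q$ with rungs $xy$ and $x'y'$. Call the edges of $G_T$ above $xx'$ and $yy'$ \emph{connectors}.

\begin{lem}
\label{repair}
Suppose that a linear form $\theta_e:N\to\F_p$ is given for each $N$-orbit $e$ of edges above $xy$, and that the following hold.
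\begin{enumerate}
\item[\rm(i)] If $\{g,gz\}\in e$, then $\theta_e(g\cdot b)=\pm\theta_e(gz\cdot b)\ne0$.
\item[\rm(ii)] If a connector joins an edge of $e$ to the vertex $h$, then $\theta_e(h\cdot b)\ne0$.
\item[\rm(iii)] If the connectors at an edge $\{h,hz\}$ above $x'y'$ lead to the orbits $e$ and $e'$, then $\theta_e$ and $\theta_{e'}$ have the same kernel on $\langle h\cdot b,\,hz\cdot b\rangle$.
\end{enumerate}
Then $G$ admits a nowhere-zero flow. Such forms exist if $z\cdot b=\pm b$.
\end{lem}

\begin{proof}
The graph $Q-\{x,y\}$ is connected and bipartite. Direct its edges away from the color class of $x'$. Since $Q$ is not bipartite, the two neighbors of $x$ in this graph have different colors, and so do those of $y$. The orientation therefore extends to a flow on $Q-xy$ with all values $1$, in which $x'$ is a source and $y'$ is a sink. Lift this flow to $G_T$. We shall turn it into a nowhere-zero assignment on $G_T$ whose boundary has alternating nonzero values on each $b$-cycle. Lemma \ref{basic}(c) then gives a nowhere-zero flow on $G$.

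In each orbit $e$ choose an edge $\{g,gz\}$ with $g$ above $x$, and scale $\theta_e$ so that $\theta_e(g\cdot b)=1$. Give the edge from $g+n$ to $gz+n$ the value $(-1)^j$, where $j\in\{0,\ldots,p-1\}$ represents $\theta_e(n)$. When $j=0$, also change the values of the two connectors at this edge from $1$ to $-1$. The boundary is then zero at both ends if $j=0$. Otherwise it is $(-1)^j$ at $g+n$ and $-(-1)^j$ at $gz+n$. By (i), $\theta_e(n)$ changes by a constant $\pm1$ along each $b$-cycle through these vertices. Since $p-1$ is even, the nonzero boundary values alternate.

Now take an edge $\{h,hz\}$ above $x'y'$, with $e,e'$ as in (iii), and index the edges of its orbit by $N$. Put $U=\langle h\cdot b,hz\cdot b\rangle$, and let $U_0$ be the common kernel. By (ii), $U_0$ has index $p$ in $U$ and contains neither $h\cdot b$ nor $hz\cdot b$. Within each coset of $U$, the edges whose connector above $xx'$ has been changed form one coset of $U_0$. The same holds for the connectors above $yy'$. Within this coset of $U$, choose two distinct cosets of $U_0$ that include both of these, and change the values of the corresponding edges from $1$ to $-1$.

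Every $b$-cycle above $x'$ or $y'$ now has one vertex with two changed edges and one vertex with one changed edge, and its other vertices have none. Each change adds $1$ to the boundary above $x'$ and $-1$ above $y'$. So the nonzero boundary values on such a cycle are a single $1$ and a single $-1$, as required.

Finally, let $z\cdot b=\pm b$. Then (i) and (ii) only ask that $\theta_e$ be nonzero on three given nonzero vectors, which is possible as $p\ge3$. Condition (iii) follows because $U$ has dimension one.
\end{proof}

\begin{lem}
\label{odd}
If $\Ga$ has a normal $2$-complement $O$ and $A=\Ga/C_\Ga(N)$ is nilpotent, then $G$ admits a nowhere-zero flow.
\end{lem}

\begin{proof}
By Lemma \ref{basic}(a) we may assume that $G_T$ is not bipartite. Then every quotient $Q=(G_T)_L$ as above is nonbipartite. It is also simple, because a cubic vertex-transitive graph with parallel edges is bipartite.

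Suppose first that $T$ meets $O$. Then $T=\{a,a^{-1},z\}$, where $a\in O$ and $z$ is an involution, and $|\Ga:O|=2$. The image of $z$ is central in the nilpotent group $A$, so $z$ acts on $N$ as $\pm1$. If $a\in N$, then $|N|=p$ and $|\Ga|=2p$, and Lemma \ref{ladder}(b) applies. If $a\notin N$, choose $L$ maximal among the normal subgroups of $\Ga$ with $N\le L\le O$ and $a\notin L$. As $O/L$ is the normal closure of $aL$, it is minimal normal in $\Ga/L$. Being abelian and of index two, it has prime order. So $Q$ is a circular ladder with the $z$-edges as rungs, and Lemma \ref{repair} applies. (Here $O/L$ is abelian because groups of odd order are solvable; in our application $\Ga$ is solvable by hypothesis.)

Now suppose that $T\cap O=\emptyset$. Choose $L$ maximal among the normal subgroups that contain $O$ and are disjoint from $T$. The $2$-group $\Ga/L$ has a central involution, and by maximality this is the image of some $z\in T$. Since $Q$ is simple, $z$ is an involution. By Lemma \ref{ladder}(a), $Q$ is a closed ladder with the $z$-edges as rungs. By Lemma \ref{repair} we may assume that
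\[
W=\langle b,\,z\cdot b\rangle
\]
has dimension two.

For $t\in T\setminus\{z\}$ we can use the $4$-cycle with $x=L$, $y=zL$, $x'=tL$ and $y'=ztL$. We claim that it suffices to find a linear form $\theta$ with
\begin{equation}
\label{form}
\theta\circ z=\pm\theta,\qquad \theta(b)\ne0,\qquad \theta(t\cdot b)=\eta\,\theta(tz\cdot b)\ne0
\end{equation}
for some $\eta\in\{1,-1\}$. Indeed, attach $\theta\circ g^{-1}$ to the orbit of $\{g,gz\}$. Up to sign, this form does not depend on which end is called $g$. Conditions (i) and (ii) are immediate. The connectors at $\{h,hz\}$ lead to $ht^{-1}$ and $hzt^{-1}$. The two kernels in (iii) are therefore spanned by $h\cdot(b-\eta z\cdot b)$ and $hz\cdot(b-\eta z\cdot b)$, and these vectors agree up to sign. This proves the claim.

\smallskip
\textsf{Case 1.} For some $t\in T\setminus\{z\}$, the plane $t\cdot W$ is not invariant under $z$.
\smallskip

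One of the maps $\pi=1\pm z$ is injective on $t\cdot W$, since otherwise this plane would be spanned by eigenvectors of $z$. Also $\pi(b)\ne0$. The two vectors $u_\eta=\pi(t\cdot b-\eta\,tz\cdot b)$ are linearly independent, so we can choose $\eta$ with $\pi(b)\notin\langle u_\eta\rangle$. Moreover $\pi(t\cdot b)\notin\langle u_\eta\rangle$. Take a linear form $\vartheta$ that vanishes on $u_\eta$ but not on $\pi(b)$ or $\pi(t\cdot b)$. Then $\theta=\vartheta\circ\pi$ satisfies \eqref{form}.

\smallskip
\textsf{Case 2.} Case 1 does not occur, and $t\cdot W\ne W$ for some $t\in T$.
\smallskip

Put $z'=tzt^{-1}$ and $\Delta=\langle z,z'\rangle$. Since $z$ preserves both $t\cdot W$ and $t^{-1}\cdot W$, the group $\Delta$ preserves both $W$ and $t\cdot W$. Its image $\bar\Delta$ in the nilpotent group $A$ is a $2$-group.

Suppose that the two planes meet in a line. By Maschke's theorem there is a $\Delta$-equivariant projection of $N$ onto this line, which we regard as a linear form $\theta$. Then $\theta\circ z=\pm\theta$ and $\theta\circ z'=\pm\theta$. As $\theta$ vanishes on neither plane, it satisfies \eqref{form}.

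Suppose instead that the planes meet trivially. We show that some line $J$ of $t\cdot W$ is not in the $\Delta$-orbit of $\langle t\cdot b\rangle$. Each of $z$ and $z'$ preserves a line of $t\cdot W$. If both these lines were in the orbit, the stabilizer of $\langle t\cdot b\rangle$ in $\bar\Delta$ would contain conjugates of both generators of $\bar\Delta$. These conjugates generate $\bar\Delta$, since conjugate elements of a $2$-group agree modulo the Frattini subgroup. But $z'$ moves $\langle t\cdot b\rangle$. So $J$ exists.

The preimage of $xyy'x'$ in $(G_T)_N$ is a union of disjoint cycles. On any one of them, the vertices above $x$ and $y$ are $Ng\delta$, and those above $x'$ and $y'$ are $Ng\delta t$, for a fixed $g$ and $\delta\in\Delta$. For each orbit $e$ on this cycle, define $\theta_e$ on $g\cdot W$ so that (i) holds, and on $gt\cdot W$ so that its kernel there is $g\cdot J$. Extend it linearly to $N$. Then (ii) and (iii) hold, and Lemma \ref{repair} applies.

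\smallskip
\textsf{Case 3.} $t\cdot W=W$ for all $t\in T$.
\smallskip

Here $N=W$, and $z$ has eigenvalues $1$ and $-1$ on $N$. So its image is not central in $A$. If $T=\{a,a^{-1},z\}$, then the largest $2$-quotient of $A$ is nonabelian and generated by the images of $a$ and $z$. It has a homomorphism onto $\Z_2$ that is nontrivial on both, and this makes $G_T$ bipartite. Hence $T$ consists of three involutions.

Their determinants on $N$ are not all $-1$, again because $G_T$ is not bipartite. So some $s\in T$ has determinant $1$ and acts as $\pm1$. The third involution is not a scalar, since $N$ is irreducible, and so it has determinant $-1$. Let $\Ga_0$ be the kernel of the determinant, a subgroup of index two. Choose $L$ anew, maximal among the normal subgroups with $O\le L\le\Ga_0$ and $s\notin L$. Then $L\cap T=\emptyset$. The nontrivial normal subgroup $\Ga_0/L$ contains a central involution of $\Ga/L$, which equals $sL$ by maximality. The new quotient $Q$ is a closed ladder with the $s$-edges as rungs. Since $s\cdot b=\pm b$, Lemma \ref{repair} applies.
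\end{proof}

\section{Proof of Theorems \ref{main1} and \ref{main2}}
\label{sec:pf}

We prove both theorems by induction on the order of $G$. Let $\Ga$ be the given vertex-transitive group, which is regular in the case of Theorem \ref{main1}. Both classes of groups are closed under taking subgroups and quotients, so we may assume that $G$ is connected. Valency four is covered by Lemma \ref{basic}(a). If the valency is at least six, then $G$ is $6$-edge-connected \cite{M1971} and has a nowhere-zero $3$-flow \cite{LTWZ2013}. So let $G$ be $5$-valent. Then $|\Ga|$ is even.

Choose a minimal normal subgroup $N$ of $\Ga$, taking a $2$-group whenever possible. In the situation of Theorem \ref{main2} this is always possible, and $P\times R$ centralizes $N$. In the situation of Theorem \ref{main1}, if it is not possible, then the Fitting subgroup has odd order and so $\Ga$ has a normal $2$-complement $O$. In all cases $N$ is elementary abelian and $\Ga/C_\Ga(N)$ is nilpotent.

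By Lemmas \ref{even} and \ref{odd}, we may assume that $N$ is semiregular and that its orbits are independent sets. Then $G$ covers the $5$-valent graph $G_N$, on whose vertices $\Ga/N$ acts transitively, and regularly if $\Ga$ is regular on $V(G)$. If $G_N$ is simple, the induction hypothesis and Lemma \ref{basic}(b) finish the proof. Otherwise the edge multiplicities are the same at all vertices of $G_N$, and there are three cases.

\smallskip
\textsf{Case 1.} Some multiplicity is at least three.
\smallskip

Then $G_N$ contains a tripled perfect matching, which is a spanning cubic bipartite subgraph. Apply Lemma \ref{basic}(a) and (b).

\smallskip
\textsf{Case 2.} The multiplicities at each vertex are $2,1,1,1$.
\smallskip

The single edges form a simple cubic vertex-transitive graph. It is bridgeless and so has a perfect matching. This matching and the double edges form a spanning cubic bipartite subgraph of $G_N$, and we conclude as in Case 1.

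\smallskip
\textsf{Case 3.} The multiplicities at each vertex are $2,2,1$.
\smallskip

The double edges form doubled cycles of a common length $\ell\ge3$, and the single edges form a perfect matching.

Suppose that $N$ is a $2$-group. Since $G$ is simple and $N$ has exponent two, each double edge lifts to a union of $4$-cycles. Orient the doubled cycles, and in each of these $4$-cycles choose the two vertices above the tail of its double edge. Lemma \ref{squares} gives a nowhere-zero flow on $G$.

Suppose that $N$ has odd order, so that $G=\Cay(\Ga,S)$. Contracting the doubled cycles of $G_N$ gives an $\ell$-valent graph $Y$, possibly with loops. If $\ell$ is even, then all valencies of $Y$ are even. If $\ell$ is odd, then four elements of $S$ have order $\ell$ modulo $N$ and hence lie in $O$. The fifth is an involution, so $|\Ga:O|=2$, and the cosets of $O$ give a bipartition of $Y$. In either case $Y$ admits a nowhere-zero flow by Lemma \ref{basic}(a). By Lemma \ref{basic}(b), so do $G_N$ and $G$.

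This completes the proof of Theorems \ref{main1} and \ref{main2}.

\end{document}
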